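\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\vev}[1]{\langle #1\rangle}

\begin{document}

\title{The Coulomb Branch from Rotating Branes\\ at All Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extreme limit of a rotating black D3-brane is known to select a point on the Coulomb branch of ${\cal N}=4$ super Yang-Mills theory. We show that every chiral primary keeps its value at this point when the temperature is raised at fixed rotation parameters. This follows from a formula that holds for operators of any dimension and to all orders in nonlinear supergravity. In stationary solutions that are homogeneous and isotropic along the branes, the expectation values are the multipole moments of the warp factor. With the locality assumption of Kaluza-Klein holography, the formula extends to arbitrary asymptotically $AdS_5\times S^5$ solutions and establishes a conjecture of Skenderis and Taylor. We give all the expectation values in closed form for rotating black D3, M2 and M5-branes. Thin black rings yield other black D3-branes, which have larger entropy and select a different point.
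\end{abstract}

\section{Introduction}
\label{sec:intro}

At large $N$ and strong coupling, a state of ${\cal N}=4$ super Yang-Mills theory is described by a supergravity solution that approaches $AdS_5\times S^5$. The expectation values of local operators are encoded in the way it does so~\cite{mal,gkp,wit}. They are easy to read off when the solution is a small perturbation. For a large deformation the Kaluza-Klein modes mix nonlinearly, and the work required grows quickly with the dimension of the operator.

The Coulomb branch is the simplest setting for this problem. Kraus, Larsen and Trivedi (KLT)~\cite{klt} proposed that the chiral primaries in a multi-center solution equal the moments of the brane distribution. They then showed that rotating black D3-branes reduce, in the extreme limit, to multi-center solutions with simple sources. One rotation parameter gives a uniform disc, and two give an ellipsoidal shell. Two questions were left open. Does the prescription survive the nonlinear terms? And what becomes of the distribution away from the extreme limit, where the solution is not of the multi-center type?

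The best answer so far to the first question is due to Skenderis and Taylor~\cite{st1,st2}. They derived the nonlinear dictionary up to dimension four, found that the nonlinear terms cancel for the disc, and conjectured that they cancel for all operators and all distributions. Their result for higher dimensions, which reproduces the prescription of~\cite{kw}, assumes this cancellation. They did not expect an equally simple rule for general solutions. To our knowledge, later applications of the nonlinear dictionary also stop at dimension four~\cite{st3,tt}.

In this work we answer both questions. Let $V(y)$ be a homogeneous harmonic polynomial of degree $k\ge1$ in the transverse coordinates. The chiral primaries are the symmetrized traces $\Tr V(\Phi)$, with $\Phi$ normalized so that its eigenvalues are brane positions. Consider a stationary solution of the metric and five-form, homogeneous and isotropic along the branes, with the source-free falloff specified below. Let $H^{-1/2}$ be the coefficient of $d\vec x^{\,2}$ in its metric. We find
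\be
\vev{\Tr V(\Phi)}=N\,Q[V]~,
\label{main}
\ee
where $Q[V]$ is the normalized multipole moment of $H$, defined in (\ref{Qdef}). There are no nonlinear corrections. The solution need not be supersymmetric, and $H$ need not be harmonic.

For the rotating black D3-brane we evaluate (\ref{main}) for every complex null vector $u$. The odd powers of $u\cdot\Phi$ vanish, and
\be
\vev{\Tr (u\cdot\Phi)^{2n}}=\frac{N}{n+1}\binom{2n}{n}
\left(\frac14\sum_{i=1}^3 l_i^2\,(u_{2i-1}^2+u_{2i}^2)\right)^{n}~,
\label{catalan}
\ee
where the $l_i$ are the rotation parameters. The nonextremality parameter does not appear. As measured by chiral primaries, the black brane therefore sits exactly at the point found by KLT, at every temperature.

The method uses the duality between brane charge and momentum, which turns the solution into an asymptotically flat vacuum metric. Its nonlinear terms fall off too fast, for their angular momentum, to mix with the multipoles. Several ingredients are borrowed. Linearized multipoles were matched to traces in Matrix theory in~\cite{kt}. Counting angular momentum against falloff goes back to Thorne~\cite{thorne}, and multipoles were related to the symplectic form in~\cite{cos}. Harmonic potentials for a probe D3-brane were identified with chiral operators in~\cite{baumann}. What is new is the nonlinear dictionary obtained by combining them, and its consequences.

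The plan of the paper is the following. Section~\ref{sec:dict} derives (\ref{main}), using the standard relation between sources and the on-shell action, and a probe brane to identify single-trace sources. Section~\ref{sec:general} adds the locality assumption of~\cite{st1}, extends the formula to general solutions, and checks the identification against all extremal correlators. Section~\ref{sec:sugra} treats rotating black D3, M2 and M5-branes. Section~\ref{sec:thermo} discusses thermodynamics and the branes obtained from black rings. We end with remarks on related work. The Appendix establishes the asymptotic expansion.

\section{Expectation Values Beyond Linear Order}
\label{sec:dict}

We begin by rewriting the brane solutions as vacuum metrics and grading their asymptotic expansion. We then construct the perturbation that sources a chiral primary, and compute its conjugate. The D3, M2 and M5-branes are treated together. They have $p=3,2,5$ spatial dimensions, $d=6,8,5$ transverse dimensions, and tension $T_p$. The counting below requires only $d\ge5$.

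\subsection{Branes as Vacuum Solutions}

Suppose that only the metric and the five-form are excited, and that both are invariant under translations and rotations of $\vec x$. Then
\be
ds^2_{10}=H^{-1/2}d\vec x^{\,2}+H^{1/2}\gamma~,\qquad
F_5=(1+\star)\,dA\wedge d^3x~,
\label{tend}
\ee
where the function $H$, the one-form $A$ and the metric $\gamma$ live on the remaining $d+1$ dimensions. For the M2-brane the powers of $H$ are $-2/3$ and $1/3$. For the M5-brane they are $-1/3$ and $2/3$. In all three cases the reduced Lagrangian is, up to a total derivative,
\be
\frac{1}{16\pi G_N}\sqrt{-\gamma}\,H^{1/2}
\Big(R_\gamma-\frac14 HF_{\mu\nu}F^{\mu\nu}\Big)~,\qquad F=dA~.
\ee
This is the Kaluza-Klein reduction of the Einstein Lagrangian for the $(d+2)$-dimensional metric
\be
g=H(dz+A)^2+\gamma~.
\label{uplift}
\ee
The brane solutions are thus the Ricci-flat metrics that are independent of $z$, with $H=g_{zz}>0$.

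A multi-center solution has $A=dt/H$ and $\gamma=-dt^2/H+dy^2$, so $g$ is the pp-wave $2\,dt\,dz+dy^2+H\,dz^2$. In the near-horizon limit $H$ vanishes at infinity, and $g$ is asymptotically flat. We consider all solutions with the same falloff:
\be
g=\eta+h(y)~,\qquad \eta=2\,dt\,dz+dy^2~,\qquad h=O(r^{-(d-2)})~.
\label{falloff}
\ee
Here $r=|y|$, and each derivative costs a power of $r$. This is our definition of a stationary solution without sources. Nothing is assumed about the interior.

The leading term of $H$ is $R^{d-2}/r^{d-2}$. We take $R>0$, so that the brane metric approaches $AdS_{p+2}\times S^{d-1}$. The number of branes is given by
\be
NT_p=\frac{(d-2)\,\Omega_{d-1}R^{d-2}}{16\pi G_N}~,
\label{number}
\ee
where $\Omega_{d-1}$ is the volume of the unit sphere. The dilatation of the boundary theory acts as
\be
y\to\lambda y~,\qquad t\to\lambda^{-(d-4)/2}t~,\qquad z\to\lambda^{d/2}z~,
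\label{dil}
\ee
with a compensating constant rescaling of $g$. It preserves $\eta$ and $R$.

\subsection{The Asymptotic Expansion}

Let $SO(d)$ act on tensor fields, rotating both the argument $y$ and the Cartesian indices. For an irreducible representation, let $j$ be the largest charge under the rotation of a single two-plane. A spherical harmonic of degree $\ell$ has $j=\ell$, and each index changes $j$ by at most one. If $j_3$ occurs in the product of $j_1$ and $j_2$, then
\be
|j_1-j_2|\le j_3\le j_1+j_2~.
\label{triangle}
\ee
The upper bound holds because charges add, and the lower bound follows from it by moving a factor to the other side. Covariant linear operations, such as the gradient and the Laplacian, preserve the representation.

By a {\it term} we mean a field in an irreducible representation whose components are homogeneous in $y$. If its degree is $-n$, we call $\tau=n-j$ its {\it twist}. We call the coordinates {\it admissible} if $h$ has a differentiable asymptotic expansion $\sum_n h_n$, where $h_n$ is a finite sum of terms of degree $-n$, all with
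\be
\tau\ge d-2~.
\label{twist}
\ee
The Appendix shows that every solution of the form (\ref{falloff}) has admissible coordinates.

The scalar terms that saturate (\ref{twist}) are the decaying harmonic functions. We define the moments of $H$ by
\be
Q[V]=\frac{1}{(d-2)\,\Omega_{d-1}R^{d-2}}\lim_{r\to\infty}
\oint dS\,\big(H\,\partial_rV-V\,\partial_rH\big)~.
\label{Qdef}
\ee
The limit exists, because the component of $H$ along the harmonic of $V$ falls at least as fast as $r^{-(d-2)-k}$. Once the origin and the axes of $y$ are fixed, it is the same in all admissible coordinates, as the Appendix also shows. For a multi-center solution with normalized distribution $\sigma$, Green's theorem gives $Q[V]=\int\sigma V$.

\subsection{The Sources}
\label{sec:sources}

The perturbation $-2V(y)\,dt^2$ solves the linearized equations around $\eta$. For the D3-brane, (\ref{dil}) shows that its coefficient has dimension $4-k$. It therefore sources an operator with dimension $k$ and $j=k$, which is a chiral primary~\cite{krvn,wit}. For M2 and M5-branes the dimensions are $k/2$ and $2k$, as they should be.

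On a general background in admissible coordinates, this perturbation extends to
\be
\psi=-2V dt^2+\sum_{a=0}^{k-d+2}\psi_a~,
\label{psi}
\ee
where $\psi_a$ has degree $a$ and contains only representations with
\be
j\ge a+d-2~.
\label{cotwist}
\ee
We claim that the $\psi_a$ can be chosen so that the linearized equations hold up to $O(r^{-3})$. This determines the part of the perturbation that does not decay. The decaying remainder depends on the interior. It may also depend on time, since $V$ can exert a torque, but we will not need it.

To justify the claim, write the Lichnerowicz equation as $\nabla^2\psi={\cal L}(h)\psi$, where $\nabla^2$ is the flat Laplacian. Each term on the right has two derivatives and at least one factor of $h$. Suppose that the terms of degree greater than $a$ have been found. They all have $j$ at least equal to their degree. By (\ref{triangle}) and (\ref{twist}), the source for $\psi_a$ obeys (\ref{cotwist}). On tensors of degree $a\ge0$ the Laplacian fails to be invertible only for harmonic polynomials, and these have $j\le a+2<a+d-2$. So there is a unique $\psi_a$ obeying (\ref{cotwist}), and no logarithm arises. After the step $a=0$ the error is $O(r^{-3})$.

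We must also check the de Donder condition $C_N\equiv D^M(\psi_{MN}-\frac12g_{MN}\psi^P{}_P)=0$. The terms of $C$ have degree $a-1$ and obey (\ref{cotwist}). On a Ricci-flat background $\Box C$ is the divergence of the trace-reversed error, so it is $O(r^{-4})$. If the leading term of $C$ had $a\ge0$, it would thus be harmonic. It would then be a polynomial with $j\le a$, contradicting (\ref{cotwist}). Hence $C=O(r^{-2})$, and the linearized Ricci tensor is $O(r^{-3})$ as claimed.

The quantum numbers identify the operator only up to products of lower chiral primaries~\cite{dhoker}. We remove this ambiguity with a probe. If $-T_p\Tr V(\Phi)$ is added to the Lagrangian, a single brane at $y$ acquires the potential $T_pV(y)$. An admixture $\Tr V_1\,\Tr V_2/N$ would add further harmonic polynomials, such as $\vev{\Tr V_1}V_2(y)/N$, with coefficients that depend on the state. We therefore identify the single-trace source as the one for which the potential of a distant probe contains no harmonic polynomial other than $V$. For M-branes this defines what we mean by $\Tr V$.

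The perturbation (\ref{psi}) has this property. The Born-Infeld and Wess-Zumino terms give the static potential
\be
{\cal U}=T_p\,\frac{\sqrt{-H\gamma_{tt}}-g_{tz}}{H}
=-\frac{T_p\,g_{tt}}{g_{tz}+\sqrt{g_{tz}^2-Hg_{tt}}}~.
\ee
This is a power series in $h$ with linear term $-T_ph_{tt}/2$. Its variation along $\psi$ is $T_pV$ plus terms obeying (\ref{cotwist}). None of these is a harmonic polynomial, which would have $j=a$.

\subsection{The Expectation Values}
\label{sec:flux}

The variation of the on-shell action is a boundary term. After counterterms are added, it equals minus the expectation value times the variation of the source~\cite{gkp,wit}. A second, antisymmetrized variation removes the counterterms and leaves the flux of the symplectic current $\omega$~\cite{lw,papa}. Take one variation to be $\psi$, and the other a variation $\delta g$ among solutions without sources. Per unit worldvolume,
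\be
T_p\,\delta\vev{\Tr V}=-\lim_{r\to\infty}\oint dS_i\;\omega^i(\delta g,\psi)~.
\label{flux}
\ee
Total derivatives in the Lagrangian change $\omega$ by an exact form, which has no flux for stationary fields. We may thus use the current of Einstein gravity for $g$.

We choose $\delta g$ to be generated by the dilatation (\ref{dil}). It rescales each component of $h_n$ by a constant, in a rotationally invariant way, so its terms obey (\ref{twist}). It multiplies both $\vev{\Tr V}$ and $Q[V]$ by $k$.

The current is bilinear in $\psi$ and $\delta g$, has one derivative, and is a covariant power series in $h$. Consider the contribution of a term of $\psi$ with degree $a$ and label $j$, a term of $\delta g$ with $(n_0,j_0)$, and terms of $h$ with $(n_1,j_1),\ldots,(n_s,j_s)$. The integral over the sphere is rotationally invariant, so it vanishes unless $j\le j_0+\cdots+j_s$. When it does not vanish it scales as $r^\kappa$, with
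\be
\kappa=a+d-2-\sum_{i=0}^sn_i\;\le\;(d-2)-(j-a)-\sum_{i=0}^s\tau_i~.
\label{count}
\ee
Now $j\ge a$ and each $\tau_i\ge d-2$, so $\kappa\le0$. Equality requires $j=a$, $s=0$ and $\tau_0=d-2$. Decaying terms in $\psi$ do not contribute either, since $\delta g=O(r^{-(d-2)})$. The flux is therefore finite, and {\it only the flat space flux of the leading term of $\psi$ survives}.

That term is traceless and has no $y$ index. Of the quadratic Lagrangian, only $-\partial_ih_{MN}\partial_ih^{MN}/64\pi G_N$ then matters. It pairs $h_{tt}$ with $h_{zz}=H$, and gives
\be
\omega^i=\frac{1}{16\pi G_N}\big(V\,\partial_i\delta H-\delta H\,\partial_iV\big)~.
\ee
By (\ref{number}) and (\ref{Qdef}), the right side of (\ref{flux}) is $NT_p\,\delta Q[V]$. Dividing by $kT_p$ gives (\ref{main}).

For multi-center solutions this is the prescription of KLT, with all nonlinear terms taken into account. For $k\le4$ it agrees with the calculation of~\cite{st1,st2}.

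\section{General Solutions and Extremal Correlators}
\label{sec:general}

We now drop stationarity and homogeneity for the D3-brane, and allow all the bosonic fields. In this section only, we assume the local structure on which Kaluza-Klein holography is based~\cite{st1}. Specifically, a solution without sources has, up to gauge transformations, an expansion at large $r$ whose coefficients are covariant polynomials in the following data: the normalizable coefficients of the linearized modes, their derivatives along the boundary, and the boundary curvature. The expectation values are polynomials of the same kind.

\subsection{A Formula for Any Solution}
\label{sec:any}

Take the boundary to be flat. Let $x^\mu$ and $y^i$ be harmonic functions of the ten dimensional metric $\hat g$. The $x^\mu$ tend to the boundary coordinates, and $y^i=rn^i+O(1/r)$, with $n^i$ the unit vector on $S^5$. Define $\hat H(x,y)$ by
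\be
\sum_{i=1}^6\hat g^{MN}\,\partial_My^i\,\partial_Ny^i=6\,\hat H^{-1/2}~.
\label{general}
\ee
Then $\vev{\Tr V(\Phi(x))}=NQ[V]$, where (\ref{Qdef}) is evaluated for $\hat H$ at fixed $x$.

The reason is that very few polynomials have the right quantum numbers. Every bosonic mode in the spectrum~\cite{krvn} has dimension $\Delta\ge j$, with equality only for the chiral primary modes $s_k$. Derivatives and curvatures add dimension but not $j$. By (\ref{triangle}), a covariant polynomial with $\Delta=j=k$ can contain only the undifferentiated coefficients of the $s_{k'}$ with $k'\le k$.

The expectation value is one such polynomial. The moment $Q[V]$ is another, since the harmonic functions are obtained from the expansion by solving Laplace's equation order by order. The integration constants in this procedure multiply $Y_\ell/r^{4+\ell}$. Those in $y^i$ have $\Delta=\ell+5$ and $j\le\ell+1$, and those in $x^\mu$ have $\Delta=\ell+3$ and $j=\ell$. Neither kind can appear in $Q[V]$.

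On a multi-center solution the usual $x^\mu$ and $y^i$ are harmonic and $\hat H=H$, so the two polynomials agree by Section~\ref{sec:dict}. Moreover, any harmonic $H$ gives a solution at large $r$, and the coefficient of $s_k$ is a nonzero multiple of the $k$'th multipole plus a polynomial in lower ones. The coefficients thus take arbitrary values on these solutions, and the two polynomials are identical.

\subsection{Extremal Correlators}
\label{sec:extremal}

In~\cite{st1,st2} the multi-trace ambiguity is fixed by extremal correlators, whereas we used a probe. We show here that the two choices agree for every $k$. To do so we compute the extremal correlators of our operators within supergravity.

The half-BPS solutions on ${\mathbb R}\times S^3$~\cite{llm} are labelled by a region ${\cal D}$ of area $\pi R^4$ in the plane of $w=y_1+iy_2$. Let $y_\perp$ be the distance from this plane, and set
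\be
H=\frac1\pi\int_{\cal D}\frac{d^2y'}{|y-y'|^4}~,\qquad b=1-y_\perp^2H~.
\ee
The metric is
\begin{align}
ds^2={}&-(Hb)^{-1/2}(dt+B)^2+(b/H)^{1/2}d\Omega_3^2\nonumber\\
&+(Hb)^{1/2}\big(|dw|^2+dy_\perp^2\big)+(H/b)^{1/2}y_\perp^2\,d\tilde\Omega_3^2~,
\end{align}
where $B=O(R^4/r^3)$ is another integral over ${\cal D}$. Assign weight $\alpha+\beta$ to the average of $w^\alpha\bar w^\beta$ over ${\cal D}$, and weight one to $R^2$. The terms of relative order $r^{-n}$ in the solution are polynomials of weight $n$ in these quantities. A time derivative counts as $R^2$, and the curvature of the boundary as $R^4$.

It follows that $\vev{\Tr(\Phi_1+i\Phi_2)^k}/N$ is a polynomial of weight $k$. It also has charge $k$ under rotations of the plane. So it contains only the holomorphic averages, and no factor of $R^2$. We may therefore compute it with $b=1$, $B=0$ and a flat boundary. The solution is then the multi-center one with $\sigma$ uniform on ${\cal D}$, and (\ref{main}) applies.

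Let $a_k$ be the mode of this operator that is constant on $S^3$ and has frequency $k$. Rescale $w$ and $\Phi$ so that ${\cal D}$ has area $\pi N$. On the half-BPS solutions we have found
\be
a_k=\int_{\cal D}\frac{d^2w}{\pi}\,w^k~.
\ee
The extremal correlator is $\vev{a_k\,a^\dagger_{k_1}\cdots a^\dagger_{k_n}}$ with $k=\sum k_i$. Since $a^\dagger_{k_i}$ annihilates the vacuum on the left, it equals a nested commutator, and at large $N$ a nested Poisson bracket. The modes commute with the difference between energy and R-charge. Their flows therefore preserve the half-BPS solutions, on which this difference vanishes, and the brackets can be computed there.

Maoz and Rychkov~\cite{mr} evaluated the symplectic form of supergravity on these solutions. Their result is that the bracket of $\int_{\cal D}f$ and $\int_{\cal D}f'$, normalized as a commutator, is $\int_{\cal D}(\partial_wf\,\partial_{\bar w}f'-\partial_{\bar w}f\,\partial_wf')$, all with measure $d^2w/\pi$. The vacuum is the disc $|w|^2\le N$. Thus\footnote{Fixing the center of mass adds terms proportional to $\int_{\cal D}\bar w^{k_i-1}$. For $k_i\ge2$ these commute with the $a^\dagger$ and vanish in the vacuum.}
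\begin{align}
\vev{a_k\,a^\dagger_{k_1}\cdots a^\dagger_{k_n}}
&=\frac{k!\,k_1\cdots k_n}{(k-n)!}\int_{|w|^2\le N}\frac{d^2w}{\pi}\,|w|^{2(k-n)}\nonumber\\
&=\frac{k!\,k_1\cdots k_n}{(k-n+1)!}\,N^{k-n+1}~.
\label{extremal}
\end{align}
This last step is the familiar free fermion calculation~\cite{okuyama}. The result is precisely the planar extremal correlator of single traces in the gauge theory~\cite{kpss}.

Any admixture would spoil the agreement. Suppose that $a_{k_1}\cdots a_{k_n}/N^{n-1}$ were one of the shortest products added to $a_k$. Its two-point contractions would shift (\ref{extremal}) at the same order in $N$, and no longer product could cancel them. Our operators are therefore the single traces in the sense of~\cite{st1,st2}. For multi-center solutions, (\ref{main}) then establishes the conjecture made there.

\section{Black Brane Backgrounds}
\label{sec:sugra}

We now apply (\ref{main}) to black branes. We first relate the expectation values to the multipoles of a neutral black hole, and then evaluate them for the rotating solutions.

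\subsection{Branes from Neutral Black Holes}
\label{sec:seed}

Take a stationary, asymptotically flat vacuum black hole in $d+1$ dimensions, which we call the seed. Let its time be $\tilde t$, and write
\be
g_{\tilde t\tilde t}=-1+U~,\qquad U=\frac{\mu}{r^{d-2}}+\cdots~.
\ee
Add a flat direction $\tilde z$ and set
\be
\tilde t=\frac{\epsilon t}{2}-\frac z\epsilon~,\qquad
\tilde z=\frac{\epsilon t}{2}+\frac z\epsilon~,\qquad
\epsilon^2=\frac{\mu}{R^{d-2}}~.
\label{boost}
\ee
The result is of the form (\ref{falloff}), with $H=U/\epsilon^2$. If $U>0$ on and outside the horizon, (\ref{tend}) is a black brane with a regular horizon. This is the near-extreme form of the usual boost and duality construction~\cite{hs,cy,ho,ds}.

Equation (\ref{main}) now has a simple meaning. The expectation values $\vev{\Tr V}/N$ are the mass multipoles of the seed, divided by its mass.

\subsection{Rotating Black D3-brane}

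The solution of KLT comes from the Myers-Perry seed~\cite{mp}, with $\mu=2m$ in their notation. We write it for general $d$. Let ${\sf a}$ be the antisymmetric matrix with skew eigenvalues $l_i$, and let $\Lambda={\sf a}^T{\sf a}$. Define $\xi(y)$, the square of the Schwarzschild-like radius, by
\be
y\cdot(\xi+\Lambda)^{-1}y=1~,
\label{xi}
\ee
and put
\be
\Pi=\det(\xi+\Lambda)^{1/2}~,\quad
\Sigma=y\cdot(\xi+\Lambda)^{-2}y~,\quad
\vartheta=dy\cdot(\xi+\Lambda)^{-1}{\sf a}\,y~.
\ee
The seed metric is
\be
-d\tilde t^{\,2}+dy^2+\frac{\mu}{\Pi\Sigma}(d\tilde t-\vartheta)^2
+\frac{\mu\,\xi\,\Sigma}{4(\Pi-\mu\xi)}\,d\xi^2~.
\label{MP}
\ee

These coordinates are admissible. At large $r$ the metric is a covariant power series in $\mu$ and ${\sf a}$. The part of order $\mu^\alpha{\sf a}^\beta$ has degree $-\alpha(d-2)-\beta$. It has $j\le\beta$, because the antisymmetric representation has $j=1$. Its twist is thus at least $\alpha(d-2)$.

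The warp factor is
\be
H=\frac{R^{d-2}}{\Pi\Sigma}~,
\ee
which is independent of $\mu$. All chiral primaries therefore have the same values as in the extreme limit. This statement does not depend on how multi-trace operators are mixed in, since products factorize at large $N$.

With $\nu=(d-2)/2$ and $u\cdot u=0$, the odd moments vanish and
\be
\vev{\Tr(u\cdot\Phi)^{2n}}=N\,\frac{(1/2)_n}{(\nu)_n}\,(u\cdot\Lambda u)^n~,
\label{moments}
\ee
where $(\nu)_n=\Gamma(\nu+n)/\Gamma(\nu)$. The powers $(u\cdot y)^k$ span the harmonic polynomials, so this determines all chiral primaries. For $\nu=2$ it is (\ref{catalan}).

To derive (\ref{moments}), set $Y=y/r^2$ and $\xi=r^2\zeta$. Then $\zeta$ and $r^{d-2}H$ are power series in $Y$. Terms of higher twist are multiples of $Y\cdot Y$, so we can isolate the multipoles by taking $Y$ complex and null. In that case $r^{d-2}/|y-y'|^{d-2}$ becomes $(1-2Y\cdot y')^{-\nu}$, and hence
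\be
\frac{r^{d-2}H}{R^{d-2}}\bigg|_{Y\cdot Y=0}
=\sum_{k\ge0}\frac{(\nu)_k}{k!}\,Q\big[(2Y\cdot y')^k\big]~,
\label{kelvin}
\ee
where $Q$ acts on the variable $y'$. On the other hand, with $v=Y\cdot\Lambda Y$, equation (\ref{xi}) reduces to $\zeta^2-\zeta+v=0$. The relevant root is $2\zeta=1+\sqrt{1-4v}$. Also $\Pi=r^d\zeta^{d/2}$ and $\Sigma=(2\zeta-1)/(r^2\zeta^2)$. The left side of (\ref{kelvin}) is therefore
\be
\frac{\zeta^{1-\nu}}{2\zeta-1}=\sum_{n\ge0}\binom{2n+\nu-1}{n}v^n
=\sum_{n\ge0}\frac{(\nu)_{2n}}{n!\,(\nu)_n}\,v^n~,
\ee
by a standard identity for powers of the Catalan generating function $1/\zeta$. Comparing coefficients and using $(2n)!=4^nn!\,(1/2)_n$ gives (\ref{moments}).

\paragraph{One component:} For $l_2=l_3=0$, (\ref{catalan}) gives the moments of a uniform disc of radius $l_1$. This now holds at all temperatures, including the regime $\mu\gg l_1^4$ in which the disc lies far inside the horizon.

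\paragraph{Two components:} For $l_3=0$ we obtain the moments of the ellipsoidal shell of KLT. A horizon exists only when $\mu>l_1^2l_2^2$, so at fixed $l_1$ and $l_2$ the extreme limit passes through naked singularities. The same expectation values are nevertheless realized by regular black branes at finite temperature.

\paragraph{Three components:} Since $u$ is null, adding a multiple of the identity to $\Lambda$ changes nothing. Taking $l_3$ to be the smallest parameter, the moments are those of the shell with squared semi-axes $l_1^2-l_3^2$ and $l_2^2-l_3^2$. This shift is familiar in the extreme limit~\cite{bs}. For three equal parameters all chiral primaries vanish.

\medskip
The coefficients in (\ref{catalan}) are the Catalan numbers, the moments of a Gaussian matrix model. This provides a check. The solution lies in five dimensional gauged supergravity~\cite{embed}, so the operators dual to the higher Kaluza-Klein fields should have zero expectation value. These are the single-particle operators, which are orthogonal to all multi-traces~\cite{aprile}. For $k\ge3$ they are orthogonal to every power of the dimension two operator, and so have zero Gaussian average. At large $N$ they thus vanish precisely when the single traces take Gaussian values, as they do in (\ref{catalan}).

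\subsection{Rotating Black M5 and M2-branes}

For M5-branes $\nu=3/2$, and the coefficient in (\ref{moments}) is $1/(2n+1)$. For M2-branes $\nu=3$, and it is $(1/2)_n/(3)_n$. With one rotation parameter $l$, all three cases give the moments of a disc with density
\be
\sigma\propto(l^2-\rho^2)^{(d-6)/2}~,\qquad \rho^2=y_1^2+y_2^2\le l^2~.
\label{discs}
\ee
These are the distributions found in the extreme limit in~\cite{klt}. Equation (\ref{moments}) extends them to arbitrary rotation parameters and arbitrary temperature.

\section{Thermodynamics and the Brane Distribution}
\label{sec:thermo}

In this section we return to D3-branes. We express the expectation values in terms of conserved charges, and determine how the disc moves. We then show that other black branes select other points on the Coulomb branch.

\subsection{The Rotating Disc}

For branes of volume $L^3$, the energy, the angular momenta and the rest mass are~\cite{klt,cy}
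\be
E=\frac{3\pi^2L^3}{16G_N}\,\mu~,\qquad
J_i=\frac{\pi^2L^3}{8G_N}\,\frac{\mu\,l_i}{\epsilon}~,\qquad
M_0=NT_3L^3=\frac{\pi^2L^3R^4}{4G_N}~.
\label{charges}
\ee
Hence $l_i^2=3J_i^2/M_0E$. Let $X=\sqrt{T_3}\,\Phi$ be the canonically normalized scalars, and let $e$ and $q_i$ be the densities of energy and R-charge. Then (\ref{catalan}) becomes
\be
\vev{\Tr(u\cdot X)^{2n}}=\frac{N}{n+1}\binom{2n}{n}
\left(\frac{3}{4Ne}\sum_{i=1}^3q_i^2\,(u_{2i-1}^2+u_{2i}^2)\right)^n~.
\ee
This prediction for the strongly coupled plasma does not contain the 't~Hooft coupling.

For one rotation parameter, KLT observed that $E=J^2/2I$ with $I=M_0l^2/6$, whereas a uniform disc has moment of inertia $M_0l^2/2$. They suggested two causes for the difference: a higher density near the center, and energy that is not rotational. The moments show no trace of the first. We can determine the second exactly.

The construction of Section~\ref{sec:sources} and the count (\ref{count}) require only that the leading term of $\psi$ solve the flat equations in de Donder gauge, with $j$ equal to its degree. They apply equally to $2W_i\,dy^idt$, where $W$ is a harmonic, divergence-free polynomial vector of this kind. This source adds $T_3\,W\cdot\dot y$ to the Lagrangian of a probe, so it measures moments of the momentum density. The surviving flux is that of the Maxwell equation obeyed by $g_{zi}$. Thus $g_{zi}$ is the potential of the momentum density, in the same way that $H$ is the potential of the mass density.

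From (\ref{boost}) and (\ref{MP}),
\be
g_{zi}\,dy^i=\frac{\epsilon\,l\,H}{\xi+l^2}\,(y_1dy_2-y_2dy_1)~.
\label{gzi}
\ee
This comes from the part of (\ref{MP}) linear in $\mu$, and it is divergence-free, so its components are harmonic. By symmetry it is fixed by the value of the prefactor at $\rho=0$, which is $\epsilon lR^4/r^2(r^2+l^2)^2$. For a uniform disc rotating rigidly with angular velocity $\omega_0$, the corresponding prefactor is
\be
\frac{2R^4\omega_0}{l^2}\int_0^{l^2}\frac{\rho'^2\,d(\rho'^2)}{(r^2+\rho'^2)^3}
=\frac{R^4\omega_0\,l^2}{r^2(r^2+l^2)^2}~.
\ee
The two agree when $\omega_0=\epsilon/l$.

All the mass and current multipoles are therefore those of a rigidly rotating uniform disc, much as the Kerr metric has a disc for its source~\cite{israel}. Using (\ref{charges}),
\be
J=\tfrac12M_0l^2\omega_0~,\qquad \tfrac12J\omega_0=\tfrac13E~.
\ee
The disc has the ordinary moment of inertia, and its rotation accounts for exactly one third of the energy at every temperature. This explains the value of $I$.

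\subsection{Other Black Branes}

Vacuum black holes in seven dimensions are not determined by their mass and spin. There are also black rings, which were constructed by matched asymptotic expansions in~\cite{ring} and numerically in~\cite{dsw}. The statements below rely on that construction and hold at leading order in the thickness.

A thin ring of radius $b_0$ and thickness $r_0$ has mass, angular momentum and horizon area~\cite{ring}
\be
G_7M=\frac{5\pi^2}{3}\,b_0r_0^3~,\qquad
G_7J=\frac{2\pi^2}{3}\,b_0^2r_0^3~,\qquad
{\cal A}=\frac{32\pi^3}{3\sqrt3}\,b_0r_0^4~.
\ee
The function $U$ is positive in both the near and far zones, so Section~\ref{sec:seed} gives a black D3-brane. Its charges are given by (\ref{charges}), with $G_7M=5\pi^2\mu/16$ and $G_7J=\pi^2\mu l/8$. Hence $b_0=l$ and $\mu=16\,l\,r_0^3/3$.

In the far zone $U$ is the potential of a uniform ring. By (\ref{main}),
\be
\vev{\Tr(u\cdot\Phi)^{2n}}_{\rm ring}=(n+1)\,\vev{\Tr(u\cdot\Phi)^{2n}}_{\rm disc}
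\ee
at equal $E$ and $J$, up to corrections that vanish as $\mu/l^4\to0$. The extreme limit is the ring of D3-branes studied in~\cite{sfetsos}.

For either seed the entropy is $L^3{\cal A}/4G_N\epsilon$, with the same $\epsilon$. The Myers-Perry area is $\pi^3\mu\sqrt{\xi_H}$, with $\xi_H\simeq\mu/l^2$. Thus
\be
\frac{S_{\rm ring}}{S_{\rm disc}}\simeq\frac{2}{\sqrt3}
\left(\frac{3}{16}\right)^{1/3}\left(\frac{l^4}{\mu}\right)^{1/6}~.
\ee
The ring has the larger entropy near the extreme limit. The uniqueness of the black brane expected in~\cite{klt} therefore fails, and the chiral primaries distinguish the solutions.

More generally, a thin seed is a blackfold~\cite{bf}. It lies on a $q$-dimensional surface that extremizes $\int(1-v^2)^{n/2}$, where $n=d-2-q$ and $v$ is the local speed of rigid rotation in the seed. Its stress tensor is proportional to $(1-v^2)^{n/2}(n\,{\sf u}^a{\sf u}^b-\eta^{ab})$ along the surface, with ${\sf u}$ the velocity. Reversing the trace gives the source of $U$, and so the selected distribution:
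\be
\sigma\propto(1-v^2)^{n/2-1}~.
\ee
A plane gives the three discs (\ref{discs}), and a circle gives the ring. Within the blackfold approximation, this supplies the variational principle anticipated in~\cite{klt}.

\section{Discussion}

We close with some limitations, and with the relation to other work.

Chiral primaries measure only the harmonic moments of a distribution. We have not determined operators such as $\Tr\Phi^2$, which are not described by supergravity fields. The disc at finite temperature represents the protected expectation values, and we make no claim about the eigenvalues of the individual matrices $\Phi_i$.

We have also made no claim of stability. At nonzero chemical potential, black D3-branes with a flat boundary can lower their free energy by emitting branes~\cite{hhj}. Our formulae apply to any solution with the stated asymptotics, whether or not it dominates an ensemble.

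Liu and Santos~\cite{ls} recently found rotating D0-brane black holes that break axial symmetry and do not come from an ordinary stationary seed. The derivation of (\ref{main}) makes no use of a seed, so it should give the order parameters of similar D3-brane phases to all orders. Multi-trace mixing has also been studied recently for D-instantons, through quadratic order~\cite{glm}. It would be interesting to see whether a flat frame removes it there as well.

\appendix
\section{Existence of admissible coordinates}

We show that a Ricci-flat metric of the form (\ref{falloff}), with $d\ge5$, has admissible coordinates. The method is the standard one for multipole expansions~\cite{thorne}. We use the weighted estimates for the Laplacian in an exterior region~\cite{bartnik}.

On functions of $y$ the wave operator is elliptic at large $r$. To make the coordinates harmonic we shift them by $\chi^M(y)$, where $\Box\chi^M=O(r^{-(d-1)})$. Since $0<d-3<d-2$, there is a solution with $\chi=O(r^{-(d-3)})$, and the falloff (\ref{falloff}) is preserved. The field equations and the gauge condition become
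\be
\nabla^2h={\cal N}(h)~,\qquad \partial^i\bar h_{iM}={\cal N}'_M(h)~,
\label{harm}
\ee
where the bar reverses the trace. The right sides are covariant power series, at least quadratic in $h$, with two derivatives and one derivative respectively.

Suppose that $h=\sum_{n'<n}h_{n'}+O(r^{-n+1/2})$, with all terms obeying (\ref{twist}). This holds trivially for $n=d-2$. The part of ${\cal N}$ with degree $-n-2$ is built from at least two known terms, so it has $j\le n-2(d-2)$. A harmonic tensor of degree $-n$ has orbital angular momentum $\ell=n-d+2$, and so $j\ge n-d$. For $d\ge5$ these ranges do not overlap. There is therefore a particular solution $h'_n$, of degree $-n$ and without logarithms, with twist at least $2(d-2)$.

After $h'_n$ is subtracted, the remainder is $O(r^{-n+1/2})$ and its Laplacian is $O(r^{-n-5/2})$. It is thus a harmonic tensor $h^{(1)}_n$ of degree $-n$, plus $O(r^{-n-1/2})$. The same separation of representations, applied to the gauge condition, gives $\partial^i\bar h^{(1)}_{n\,iM}=0$. It remains to show that $h_n^{(1)}$ has $j\le\ell$.

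Write $\bar h^{(1)}_n=P(\partial)\,r^{-(d-2)}$, where $P_{MN}(p)$ is a harmonic polynomial of degree $\ell$. The gauge condition says that $p^iP_{iM}$ vanishes on the complex cone $p\cdot p=0$. If $j>\ell$ occurred, there would be such a $P$ with charge greater than $\ell$ under rotations of the first two-plane. Let ${\sf e}=(1,i,0,\ldots,0)$ and $p_+={\sf e}\cdot p$. The only candidates are multiples of $p_+^\ell{\sf e}_i$ for the components $P_{ti}$ and $P_{zi}$, and
\be
P_{ij}\propto p_+^\ell\,{\sf e}_i{\sf e}_j~,\qquad
P_{ij}=p_+^{\ell-1}(c\cdot p)\,{\sf e}_i{\sf e}_j+p_+^\ell({\sf e}_ic'_j+c'_i{\sf e}_j)~,
\ee
with $c$ and $c'$ orthogonal to the plane. Their contractions with $p^i$ are
\be
p_+^{\ell+1}~,\qquad p_+^{\ell+1}{\sf e}_j~,\qquad
p_+^\ell\,\big((c+c')\cdot p\big)\,{\sf e}_j+p_+^{\ell+1}c'_j~.
\ee
None of these vanishes on the cone unless $P=0$. So $h_n=h'_n+h_n^{(1)}$ obeys (\ref{twist}), which completes the induction.

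Finally, consider two admissible systems related by a decaying shift $\chi^M(y)$. The transformation law of the Christoffel symbols shows that $\chi$ has an expansion in terms $\chi_n$ of degree $1-n$, with $n\ge d-2$. The two values of $h_n$ differ by $2\partial_{(M}\chi_{n\,N)}$ plus products of earlier terms. Suppose that the earlier $\chi_{n'}$ have $j\le n'-(d-2)$. Then any part of $\chi_n$ that violates this bound is a decaying Killing vector of $\eta$, and so vanishes. The bound thus holds for all $n$.

The function $H=g(\partial_z,\partial_z)$ is a scalar under this shift. It therefore changes only by products of its own terms with those of $\chi$, and these have twist at least $2(d-2)$. The moments (\ref{Qdef}) are unaffected. By (\ref{triangle}), the condition (\ref{cotwist}) on the source is preserved as well.

\begin{thebibliography}{99}
\small
\bibitem{mal} J.~Maldacena, hep-th/9711200.
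\bibitem{gkp} S.~Gubser, I.~Klebanov and A.~Polyakov, hep-th/9802109.
\bibitem{wit} E.~Witten, hep-th/9802150.
\bibitem{klt} P.~Kraus, F.~Larsen and S.~Trivedi, ``The Coulomb branch of gauge theory from rotating branes,'' hep-th/9811120.
\bibitem{st1} K.~Skenderis and M.~Taylor, ``Kaluza-Klein holography,'' hep-th/0603016.
\bibitem{st2} K.~Skenderis and M.~Taylor, ``Holographic Coulomb branch vevs,'' hep-th/0604169.
\bibitem{kw} I.~Klebanov and E.~Witten, hep-th/9905104.
\bibitem{st3} K.~Skenderis and M.~Taylor, ``Anatomy of bubbling solutions,'' arXiv:0706.0216.
\bibitem{tt} D.~Turton and A.~Tyukov, ``Precision holography of AdS$_5$ bubbling geometries,'' arXiv:2503.19760.
\bibitem{kt} D.~Kabat and W.~Taylor, ``Linearized supergravity from Matrix theory,'' hep-th/9712185.
\bibitem{thorne} K.~Thorne, Rev.\ Mod.\ Phys.\ {\bf 52} (1980) 299.
\bibitem{cos} G.~Comp\`ere, R.~Oliveri and A.~Seraj, ``Gravitational multipole moments from Noether charges,'' arXiv:1711.08806.
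\bibitem{baumann} D.~Baumann, A.~Dymarsky, S.~Kachru, I.~Klebanov and L.~McAllister, ``Holographic systematics of D-brane inflation,'' arXiv:0808.2811.
\bibitem{krvn} H.~Kim, L.~Romans and P.~van Nieuwenhuizen, Phys.\ Rev.\ D {\bf 32} (1985) 389.
\bibitem{dhoker} E.~D'Hoker, D.~Freedman, S.~Mathur, A.~Matusis and L.~Rastelli, hep-th/9908160.
\bibitem{lw} J.~Lee and R.~Wald, J.\ Math.\ Phys.\ {\bf 31} (1990) 725.
\bibitem{papa} I.~Papadimitriou, ``Holographic renormalization as a canonical transformation,'' arXiv:1007.4592.
\bibitem{llm} H.~Lin, O.~Lunin and J.~Maldacena, hep-th/0409174.
\bibitem{mr} L.~Maoz and V.~Rychkov, ``Geometry quantization from supergravity: the case of `Bubbling AdS','' hep-th/0508059.
\bibitem{okuyama} K.~Okuyama, ``1/2 BPS correlator and free fermion,'' hep-th/0511064.
\bibitem{kpss} C.~Kristjansen, J.~Plefka, G.~Semenoff and M.~Staudacher, hep-th/0205033.
\bibitem{hs} G.~Horowitz and A.~Sen, hep-th/9509108.
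\bibitem{cy} M.~Cveti\v c and D.~Youm, hep-th/9605051.
\bibitem{ho} T.~Harmark and N.~Obers, ``New phases of near-extremal branes on a circle,'' hep-th/0407094.
\bibitem{ds} \'O.~Dias and J.~Santos, arXiv:2407.15921.
\bibitem{mp} R.~Myers and M.~Perry, Ann.\ Phys.\ {\bf 172} (1986) 304.
\bibitem{bs} I.~Bakas and K.~Sfetsos, hep-th/9909041.
\bibitem{embed} M.~Cveti\v c {\it et al.}, ``Embedding AdS black holes in ten and eleven dimensions,'' hep-th/9903214.
\bibitem{aprile} F.~Aprile {\it et al.}, ``Single particle operators and their correlators in free ${\cal N}=4$ SYM,'' arXiv:2007.09395.
\bibitem{israel} W.~Israel, Phys.\ Rev.\ D {\bf 2} (1970) 641.
\bibitem{ring} R.~Emparan, T.~Harmark, V.~Niarchos, N.~Obers and M.~Rodr\'\i guez, arXiv:0708.2181.
\bibitem{dsw} \'O.~Dias, J.~Santos and B.~Way, arXiv:1402.6345.
\bibitem{sfetsos} K.~Sfetsos, hep-th/9811167.
\bibitem{bf} R.~Emparan, T.~Harmark, V.~Niarchos and N.~Obers, arXiv:0910.1601 and arXiv:0912.2352.
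\bibitem{hhj} O.~Henriksson, C.~Hoyos and N.~Jokela, arXiv:1907.01562.
\bibitem{ls} J.~Liu and J.~Santos, ``Rotational instability and quadrupolar order in BFSS matrix theory,'' arXiv:2611.13122.
\bibitem{glm} M.~Guica, M.~Ligorio and A.~Martina, ``Precision (p)IKKT holography,'' arXiv:2612.41470.
\bibitem{bartnik} R.~Bartnik, Commun.\ Pure Appl.\ Math.\ {\bf 39} (1986) 661.
\end{thebibliography}

\end{document}
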